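\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{{\mathbb R^n}}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\jj}{\mathbf j}
\newcommand{\ee}{\mathbf e}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
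\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}

\title{\bf Standing waves with prescribed density and current for nonlinear Schr\"odinger equations with electromagnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper concerns the focusing nonlinear Schr\"odinger equation
\[
ih\frac{\partial\psi}{\partial t}=\Big(\frac hi\n-A(x)\Big)^2\psi+V(x)\psi-|\psi|^{p-1}\psi,\qquad x\in\Rn,
\]
where $n\ge2$, $p>1$ and $(n-2)p<n+2$. The number $h>0$ is the Planck constant, $V$ is an electric potential, and $A$ is a magnetic potential with field $B_{\alpha\beta}=\partial_\alpha A_\beta-\partial_\beta A_\alpha$. Our standing assumptions are:
\begin{itemize}
\item[(V1)] $V\in C^1(\Rn)$ is bounded, and $\n V$ grows at most polynomially;
\item[(A1)] $A\in C^1(\Rn,\Rn)$, the field $B$ is bounded, and $\n A$ grows at most polynomially.
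\end{itemize}
A standing wave $\psi=e^{i\lambda t/h}u(x)$ corresponds to a solution of
\begin{equation}\label{NLS}
\Big(\frac hi\n-A(x)\Big)^2u+(\lambda+V(x))u=|u|^{p-1}u. \tag{NLS}
\end{equation}
We always suppose $\lambda+\inf V>0$, and by a solution we mean a nonzero one with $u$ and $(h\n-iA)u$ in $L^2$. Its \emph{density} and \emph{current} are the gauge invariant quantities
\[
\rho_u=\frac{|u|^2}{\|u\|_{L^2}^2},\qquad
\jj_u=\frac{\im\big(\bar u\,(h\n-iA)u\big)}{\|u\|_{L^2}^2}.
\]

The variational study of \eqref{NLS} goes back to Esteban and Lions \cite{EL}. For $A=0$, Floer and Weinstein \cite{FW} discovered solutions which concentrate, as $h\to0$, at a non-degenerate critical point of $V$. See \cite{ABC,AMS} for more general critical sets, and \cite{DKW,MMM} for concentration on curves that are stationary for a weighted length.

With a magnetic field, solutions concentrating at minima of $V$ were found by Kurata \cite{Ku} and Cingolani \cite{Ci}. Cingolani and Secchi \cite{CS} treated non-degenerate critical manifolds and bounded the number of solutions from below by the cup length. They asked how the field affects existence and concentration, and observed that it seemed not to move the peaks. For single spikes in $\R^3$ this was proved by Secchi and Squassina \cite{SS}. The field is known to affect the location in special situations: when it is of size $1/h$ (Di Cosmo and Van Schaftingen \cite{DV}), when $V$ is constant (Wang and Zhao \cite{WZ}), and for concentration on circles under cylindrical symmetry (Bonheure, Cingolani and Nys \cite{BCN}). In all these results the solutions concentrate on a critical point of some auxiliary functional.

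\smallskip
We address the question for the whole set of standing waves: {\sl which densities and currents can occur in the limit, and how does the answer depend on the magnetic field}?
\smallskip

There are two classical constraints. Charge is conserved, and the total force and torque exerted by the external fields vanish. Let $\fe$ be the Lie algebra of Killing fields $X(x)=Sx+b$, with $S$ antisymmetric. A \emph{state} is a pair $\nu=(\rho,\jj)$ formed by a probability measure and an $\Rn$-valued measure, both with finite moments of all orders. States carry the weak topology defined by continuous test functions of polynomial growth. We call $\nu$ \emph{balanced} if
\begin{equation}\label{bal}
\dv\jj=0\qquad\text{and}\qquad
\cF_\nu[X]:=\int_\Rn X\cdot\Big(B\,\jj-\frac12\rho\,\n V\Big)=0\quad\text{for all }X\in\fe .
\end{equation}
We prove that, whenever \eqref{NLS} has any solution, \eqref{bal} is the only constraint as $\lambda\to\infty$. The result is uniform in $h\in(0,1]$. Thus any given accuracy is achieved at a fixed frequency throughout the semiclassical limit $h\to0$.

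Here is an outline of the proof. We approximate $\rho$ by the length measure of a rigid network of segments, and $\jj$ by a flow on this network. Along each segment we place a long chain of ground states. A chain of equal signs is under tension, a chain of alternating signs is under compression, and a slow rotation of the phase along a chain carries a current. The stresses are arranged in a hierarchy of scales, so that the whole structure responds to the external fields as a rigid body with persistent currents. A Liouville theorem shows that the equilibrium of this body can be made non-degenerate, and a degree argument then gives an exact solution.

Chains of ground states were used for the autonomous equation by Malchiodi \cite{Ma} and by Musso, Pacard and Wei \cite{MPW}. Balanced planar networks of chains are due to Ao, Musso, Pacard and Wei \cite{AMPW}, who were inspired by Kapouleas \cite{Ka}. We take this idea from them, and the wheel of Section~\ref{sec:net} is modelled on the configuration of \cite{MPW}. What we add is the construction of rigid networks with arbitrary mass distribution in any dimension, the currents, and the coupling to external fields.

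Let $\fe_B\subset\fe$ be the set of Killing fields whose flow preserves the $2$-form $B$. We begin with the case of a field without continuous symmetries.

\begin{theorem}\label{th:univ}
Assume (V1), (A1) and $\fe_B=\{0\}$. Let $\mu$ be any Borel probability measure on $\Rn$. Then for all large $\lambda$ and all $h\in(0,1]$ there is a solution $u_{\lambda,h}$ of \eqref{NLS} such that
\[
\lim_{\lambda\to\infty}\ \sup_{0<h\le1}\Big|\int\varphi\,\rho_{u_{\lambda,h}}-\int\varphi\,d\mu\Big|=0
\]
for every bounded continuous $\varphi$.
\end{theorem}

In the plane, for example, $\fe_B=\{0\}$ for every compactly supported field that is not radial about any point, however weak it is. The potential need not have critical points. For $V=\arctan x_1$ there is no standing wave when $B=0$, while such a field produces standing waves concentrating at any prescribed point, or on any prescribed measure.

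Theorem~\ref{th:univ} is a consequence of the following complete description, which uses the condition
\begin{itemize}
\item[(H)] if $X\in\fe_B$ and $X\cdot\n V\ge0$ on $\Rn$, then $X\cdot\n V\equiv0$.
\end{itemize}

\begin{theorem}\label{th:main}
Assume (V1) and (A1).
\begin{itemize}
\item[(i)] For every solution $u$ of \eqref{NLS}, the state $(\rho_u,\jj_u)$ is balanced. If (H) fails, there is no solution, whatever $\lambda$ and $h$ are.
\item[(ii)] Suppose that (H) holds. Let $\mathcal U$ be a neighborhood of a balanced state, and let $N\in\mathbb N$. There is $\lambda_0$ such that, for all $\lambda\ge\lambda_0$ and all $h\in(0,1]$, \eqref{NLS} has at least $(\sqrt\lambda/h)^N$ solutions with $(\rho_u,\jj_u)\in\mathcal U$. No two of their moduli differ by an isometry of $\Rn$.
\end{itemize}
\end{theorem}

Balanced states exist under (H), so (H) is necessary and sufficient for the existence of standing waves. It also follows that the set of limit densities depends on the magnetic field only through its symmetry algebra $\fe_B$; see Corollary~\ref{cor}. Our solutions have of the order of $\sqrt\lambda/h$ bumps, so there is no conflict with \cite{SS}. The limit $\lambda\to\infty$ cannot be dispensed with; see Remark~\ref{rem}.

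\begin{center}\textbf{Notation}\end{center}
\begin{enumerate}
\item $\ee_1,\dots,\ee_n$ is the standard basis, $\R^m$ is the span of $\ee_1,\dots,\ee_m$, and $\R^0=\{0\}$.
\item Spaces of complex functions are regarded as real spaces, and $\langle v,w\rangle=\re\int v\bar w$.
\item $\mathbb E$ is the group of orientation preserving isometries of $\Rn$. For $g\in\mathbb E$ we write $V_g,A_g,B_g$ for the pull-backs of $V,A,B$, and $g_*\nu$ for the push-forward of $\nu$.
\item A family of test functions is \emph{tame} if it is equicontinuous on compact sets and has a common polynomial bound.
\item $C$ stands for positive constants whose value is irrelevant.
\end{enumerate}

\section{The conservation laws}

Moving a constant from $V$ to $\lambda$, we may suppose $\lambda>0$. Put
\[
\delta=\lambda^{-1/2},\quad \e=h\delta,\quad a(y)=\delta A(\e y),\quad W(y)=\delta^2V(\e y),\quad D=\n-ia,
\]
and $f(v)=|v|^{p-1}v$. Then $u(x)=\lambda^{1/(p-1)}v(x/\e)$ solves \eqref{NLS} if and only if
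\[
\cE(v):=-D^2v+(1+W)v-f(v)=0 .
\]
For $v\in W^{2,s}_{\rm loc}$ with $s>n$, not necessarily a solution, define
\begin{gather*}
J=\im(\bar vDv),\qquad \Theta=\delta\e B(\e y)J-\tfrac12|v|^2\n W,\\
T=\re(Dv\otimes\overline{Dv})-\Big(\frac{|Dv|^2+(1+W)|v|^2}2-\frac{|v|^{p+1}}{p+1}\Big)\mathrm{Id}.
\end{gather*}
Since $[D_\alpha,D_\beta]=-i\delta\e B_{\alpha\beta}(\e y)$, differentiation gives
\begin{equation}\label{cons}
\dv J=-\im\big(\bar v\,\cE(v)\big),\qquad \dv T=\Theta-\re\big(\cE(v)\overline{Dv}\big).
\end{equation}
We denote the state of $u$ by $\nu_v$. It acts on test functions by
\begin{equation}\label{nuv}
\int\varphi\rho_u=\frac1{\|v\|_{L^2}^2}\int\varphi(\e y)|v|^2,\qquad
\int Z\cdot\jj_u=\frac1{\delta\|v\|_{L^2}^2}\int Z(\e y)\cdot J .
\end{equation}
The tensor $T$ is symmetric. Hence, if $v$ and $\n v$ decay exponentially and $\cE(v)$ has compact support, then for all $X\in\fe$
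\begin{equation}\label{glob}
\int X(\e y)\cdot\re\big(\cE(v)\overline{Dv}\big)=\int X(\e y)\cdot\Theta=\delta^2\e\|v\|_{L^2}^2\,\cF_{\nu_v}[X].
\end{equation}
As $B$ is closed, $X\in\fe_B$ if and only if the contraction of $B$ with $X$ is closed, that is,
\begin{equation}\label{chi}
X\cdot B\xi=\n\chi\cdot\xi\qquad\text{for all }\xi\in\Rn,
\end{equation}
for some $\chi\in C^1$ of at most quadratic growth.

\begin{proof}[Proof of Theorem \ref{th:main}(i)]
Let $u$ be a solution. By Kato's inequality, $|u|\in H^1$ satisfies $-h^2\Delta|u|+(\lambda+V)|u|\le|u|^p$. As $p$ is subcritical, $|u|$ is bounded and tends to zero, and by comparison it decays exponentially. The coefficients grow at most polynomially, so interior estimates give exponential decay of $\n u$ too. Now \eqref{cons} and \eqref{glob} give \eqref{bal}.

For $X\in\fe_B$, \eqref{bal} and \eqref{chi} yield $\int(X\cdot\n V)|u|^2=0$. If (H) fails, $u$ therefore vanishes on an open set, and $u\equiv0$ by unique continuation \cite{Ar}.
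\end{proof}

\section{Non-degenerate balanced states}

Let $\cD$ be the linear space of pairs $\nu=(\rho,\jj)$ of class $C_c^\infty$ with $\dv\jj=0$, and let $\cD_+$ be the cone where $\rho\ge0$. We use the word balanced for such pairs as well. By de Rham's theorem, a continuous vector field which annihilates all divergence-free fields in $C_c^\infty$ is a gradient. Consequently
\[
\fh:=\{X\in\fe_B: X\cdot\n V\equiv0\}=\{X\in\fe:\cF_\nu[X]=0\text{ for all }\nu\in\cD\}.
\]
Fix a complement $\fm$ of $\fh$ in $\fe$. Let $\cF^g_\nu$ and $\fh_g$ be defined like $\cF_\nu$ and $\fh$, with $(V_g,B_g)$ in place of $(V,B)$. For a state, or an element of $\cD$, set
\[
\Phi_\nu\colon\fm\to\fm^*,\qquad \Phi_\nu(Y)=\cF_\nu^{\exp Y}\big|_{\fm}.
\]
This is the force on the rigid body $\nu$ after the displacement $\exp Y$. We want $0$ to be a non-degenerate zero of $\Phi_\nu$. The tool is a Liouville theorem of a classical type (compare \cite{Gu}), which we prove by an extremal argument in the spirit of Choquet and Deny \cite{CD}.

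\begin{lemma}\label{liou}
Let $K$ be the connected Lie subgroup of $\mathbb E$ whose Lie algebra $\mathfrak k$ is generated by $X,Y\in\fe$. Regard $X,Y$ as right-invariant vector fields. Then every bounded smooth solution of $(X^2+Y)\varphi=0$ on $K$ is constant.
\end{lemma}

\begin{proof}
For the moment let $K$ be any nontrivial connected Lie group whose algebra is generated by $X,Y$. By H\"ormander's theorem \cite{Ho}, $X^2+Y$ and its adjoint are hypoelliptic, also after adding a constant. By the open mapping theorem, the $C^0_{\rm loc}$ and $C^\infty_{\rm loc}$ topologies agree on solutions. So the set $\mathcal H$ of solutions with $|\varphi|\le1$ is compact in $C^\infty_{\rm loc}$. It is also invariant under right translations.

Let $\pi$ be the law, at an independent exponential time, of the diffusion generated by $X^2+Y$ and started at the identity $\mathbf 1$. Bounded solutions satisfy $\varphi(g)=\int\varphi(kg)\,d\pi(k)$. Moreover $(1-X^2-Y)^*\pi=\delta_{\mathbf 1}$, so $\pi$ is smooth away from $\mathbf 1$ and is not concentrated at $\mathbf 1$. Thus $\pi$ has positive density on a nonempty open set $O$. A bounded solution which attains its maximum at $\mathbf 1$ then attains it on every product set $O^s$, $s\in\mathbb N$.

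\emph{Claim. If $\mathfrak n\subset\mathfrak k$ is an ideal with an $\Ad K$-invariant norm, then bounded solutions are invariant under $\exp\mathfrak n$.}

For $Z\in\mathfrak n$ and $\varphi\in\mathcal H$, the function $\tilde Z\varphi(g)=\frac d{dt}\varphi(g\exp tZ)|_{t=0}$ is again a solution. Choose $\varphi\in\mathcal H$ and $Z\in\mathfrak n$ with $|Z|\le1$ so as to maximize $m_0=\tilde Z\varphi(\mathbf 1)$. Since $g\exp tZ=\exp(t\Ad_gZ)g$, we have $|\tilde Z\varphi|\le m_0$ on $K$. Hence $\tilde Z\varphi=m_0$ on each $O^s$. Take $k\in O$ and $r>0$ with $k\exp Z'\in O$ for all $Z'\in\mathfrak n$, $|Z'|\le r$. For $0\le t\le sr$,
\[
k^s\exp tZ=\prod_{i=1}^sk\exp\Big(\frac ts\Ad_{k^{s-i}}Z\Big)\in O^s .
\]
Integrating in $t$ gives $srm_0\le2$ for all $s$. So $m_0=0$, which proves the claim.

Return to $K\subset\mathbb E$ and apply the claim to the ideal $\mathfrak n$ of translations in $\mathfrak k$. Bounded solutions descend to $K/\exp\mathfrak n$. The Lie algebra of this group embeds in $\mathfrak{so}(n)$, so it has an invariant norm. A second application of the claim completes the proof.
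\end{proof}

\begin{proposition}\label{nondeg}
Assume (H). Then balanced states exist, and every neighborhood of one contains a balanced state $\nu\in\cD_+$ such that $\Phi_\nu$ is smooth and $\Phi_\nu'(0)$ is invertible.
\end{proposition}

\begin{proof}
For $\nu\in\cD$ and $g\in\mathbb E$ let $E_\nu(g)=\int(A_g\cdot\jj-\frac12V_g\rho)$. Then
\[
E_\nu(gg')=E_{g'_*\nu}(g),\qquad \frac d{dt}E_\nu(g\exp tX)\Big|_{t=0}=\cF^g_\nu[X].
\]
The first identity shows that $E_\nu$ is smooth. It is also bounded, because $A_g$ may be replaced by the potential in the radial gauge, which is at most $C\|B\|_\infty|x|$. If $\nu$ is balanced, then $\mathbf 1$ is a critical point of $E_\nu$, and $Q_\nu=\Phi_\nu'(0)$ is the restriction of the Hessian to $\fm$. It is a symmetric form, linear in $\nu$.

\emph{Step 1.} Choose a balanced $\nu^*\in\cD$ for which $Q_{\nu^*}$ has maximal rank. Suppose that $0\ne X\in\fm$ lies in its kernel. Then $Q_\nu(X,X)=0$ for every balanced $\nu\in\cD$, since otherwise $Q_{\nu^*+t\nu}$ would have larger rank for small $t\neq0$. So the linear functional $\nu\mapsto X^2E_\nu(\mathbf 1)$ vanishes on the common kernel of the functionals $\nu\mapsto YE_\nu(\mathbf 1)$, $Y\in\fe$. Hence there is $Y\in\fe$ with $(X^2+Y)E_\nu(\mathbf 1)=0$ for all $\nu\in\cD$. Replacing $\nu$ by $g_*\nu$, we get $(X^2+Y)E_\nu=0$ on $\mathbb E$, with $X,Y$ right-invariant. Lemma~\ref{liou} gives $\cF_\nu[X]=0$ for all $\nu\in\cD$, so $X\in\fh$, a contradiction. Thus $Q_{\nu^*}$ is invertible.

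\emph{Step 2.} The map $\nu\mapsto\Phi_\nu(0)$ sends $\cD_+$ onto $\fm^*$. Otherwise its image, a convex cone, lies in a half-space: $\cF_\nu[X]\le0$ on $\cD_+$ for some $0\neq X\in\fm$. Taking $\rho=0$ we find $X\in\fe_B$, and taking $\jj=0$ we find $X\cdot\n V\ge0$. By (H), $X\in\fh$, which is absurd.

Therefore each $\nu\in\cD_+$ becomes balanced after adding an element of $\cD_+$, and in particular balanced states exist. The added element can be taken as a combination of finitely many fixed ones, with nonnegative coefficients of size $O(|\Phi_\nu(0)|)$.

\emph{Step 3.} Every balanced state lies in the weak closure of $\cD_+$. For the density this is clear. For the current it follows from the Hahn--Banach theorem: a test field annihilating all divergence-free fields in $C^\infty_c$ is a gradient, and so annihilates the current. The map $\nu\mapsto\Phi_\nu(0)$ is weakly continuous, so by Step 2 the state can be approximated by a balanced $\nu_0\in\cD_+$.

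By Step 2 again, there is a balanced $\nu_-\in\cD_+$ with $\nu_+=\nu^*+\nu_-\in\cD_+$. The polynomial $\det(Q_{\nu_0}+sQ_{\nu_+}+tQ_{\nu_-})$ is nonzero when $s=-t$ is large, hence also for some arbitrarily small $s,t>0$. It remains to normalize the mass of $\nu_0+s\nu_++t\nu_-$.
\end{proof}

\section{Rigid networks}\label{sec:net}

We build subsets of $\Rn$ in finitely many steps $l=1,2,\dots$, called \emph{levels}. Each level adds straight \emph{edges}, and possibly \emph{vertices}. An edge $e$ has a length $L_e$, a unit direction $t_e$ and a \emph{stress} $\sigma_e\ne0$. There are three kinds of levels.
\begin{itemize}
\item A \emph{wheel} consists of two concentric regular octagons in a plane parallel to $\R^2$, homothetic with ratio $2$, and of the eight spokes joining corresponding vertices. The stress is $1$ on the inner octagon, $-1$ on the outer one, and $\sigma_*=2\sin(\pi/8)<1$ on the spokes. We mark three consecutive inner vertices $x_0,x_1,x_2$, and require $x_1-x_0\in\R^1$.
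\item An \emph{apex of order} $m$, $3\le m\le n$, is a marked vertex $x_m=c+t\ee_m$, where $c\in x_0+\R^{m-1}$ and $t>0$. It is joined by legs, of length $L_i$, to the points $c\pm a_i\ee_i$, $1\le i\le m-1$. These legs have stress $b_iL_i$. Here $(a_i,b_i)=(2t,1)$ for $i\le m-2$, and $(a_{m-1},b_{m-1})=(3t,2-m)$.
\item A \emph{chord} is a single edge with stress $1$. It has no vertices.
\end{itemize}
At each vertex, the edges of the same level, oriented away from it, satisfy
\begin{equation}\label{equil}
\sum\sigma_et_e=0 .
\end{equation}

\begin{definition}
A \emph{network} $\cN$ is built from a wheel, which is level $1$, one apex of each order $3,\dots,n$, and any number of chords, subject to the following rules. The new vertices and open edges are disjoint from the earlier levels. An endpoint of a new edge is a new vertex or lies on an earlier level. Any two directions in which $\cN$ leaves a point make an angle larger than $\pi/3$.
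\end{definition}

The smallest angle in a wheel is $3\pi/8$. The endpoints of all edges are called \emph{junctions}. At least three directions leave each junction, and the junctions cut $\cN$ into segments called \emph{pieces}. A \emph{flow} $\iota$ assigns a real number to each oriented piece, changes sign with the orientation, and has zero sum at each junction. A network with a flow defines the state
\[
\nu_\cN=\big(|\cN|^{-1}\mathcal H^1|_\cN,\ \iota\,t_e\,\mathcal H^1|_\cN\big),
\]
where $|\cN|$ is the total length.

We first show that each level is rigid. Functions $\zeta$ and $\vartheta$, with values in $\Rn$ and $\R$, are called \emph{admissible} if
\begin{equation}\label{adm}
\zeta(x_m)\in\R^m\quad(0\le m\le n),\qquad\vartheta(x_0)=0 .
\end{equation}
Consider a wheel or an apex, and admissible functions on its vertices, extended by zero to the earlier levels. Let $\n_e$ be the increment along $e$, and let $P_e,P_e^\perp$ be the orthogonal projections onto $\R t_e$ and its complement. Given numbers $\kappa_e$, put
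\[
\cQ(\zeta)=\sum_e\frac{\sigma_e}{L_e}\big(|P_e^\perp\n_e\zeta|^2-\kappa_e|P_e\n_e\zeta|^2\big),\qquad
\hat\cQ(\vartheta)=\sum_e\frac{\sigma_e}{L_e}\kappa_e|\n_e\vartheta|^2,
\]
the sums being over the edges of that level.

\begin{lemma}\label{rigid}
If $\kappa_e=s-\log|\sigma_e|+o(1)$ as $s\to\infty$, then for large $s$ the forms $\cQ$ and $\hat\cQ$ are invertible, with bounded inverses.
\end{lemma}

\begin{proof}
Write $\cQ=-s\cQ_1+\cQ_0+o(1)$ and $\hat\cQ=s\hat\cQ_1+\hat\cQ_0+o(1)$. By the Schur complement formula, it suffices that $\cQ_0$ be non-degenerate on $\ker\cQ_1$, and $\hat\cQ_0$ on $\ker\hat\cQ_1$.

For an apex, $\cQ_1=2\sum_ib_iL_i^{-2}(a_i^2\zeta_i^2+t^2\zeta_m^2)$ is non-degenerate on $\R^m$, because $L_{m-1}>L_1$. Also $\hat\cQ_1=0$, and $\hat\cQ_0=2(m-2)\log\big((m-2)L_{m-1}/L_1\big)\vartheta^2$ is positive.

For the wheel, we first compute $\ker\hat\cQ_1$ without the constraint \eqref{adm}. Let $\vartheta,\vartheta'$ be the values on the inner and outer octagons, and let $\Delta$ be the second difference on $\mathbb Z/8$. The kernel is given by
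\[
\Delta\vartheta=\tfrac12\Delta\vartheta'=\sigma_*^2(\vartheta-\vartheta').
\]
After adding a constant we have $\vartheta'=2\vartheta$, and then $-\Delta\vartheta=4\sin^2(\pi/8)\vartheta$. So the kernel consists of the affine functions on the plane. On those vanishing at $x_0$, the form $\hat\cQ_0$ is definite, being a positive multiple of $\sum(\vartheta'-\vartheta)^2$. This settles $\hat\cQ$. It also settles the components of $\zeta$ normal to $\R^2$. Indeed, on each of them $\cQ$ equals $\hat\cQ_1$, and functions vanishing at $x_0,x_1,x_2$ form a complement of the affine ones.

For planar $\zeta$, write $\n_e\zeta=L_e(\epsilon_et_e+\alpha_et_e^\perp)$. Then
\[
\cQ_1=\sum\sigma_eL_e\epsilon_e^2,\qquad \cQ_0=\sum\sigma_eL_e\big(\alpha_e^2+\epsilon_e^2\log|\sigma_e|\big).
\]
By \eqref{equil}, $\sum\sigma_eL_e=\sum\sigma_eL_e\alpha_e=0$. So both forms are unchanged when an infinitesimal rigid motion is added to $\zeta$, and we may work modulo such motions instead of imposing \eqref{adm}.

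If $\zeta\in\ker\cQ_1$, the numbers $\sigma_e\epsilon_e$ also satisfy \eqref{equil}. Three pairwise non-parallel edges meet at each vertex, so $\epsilon_e$ is constant. Thus $\ker\cQ_1$ is the sum of the dilations, for which $\alpha_e=0$, and of the space where all $\epsilon_e=0$. This sum is $\cQ_0$-orthogonal. On dilations $\cQ_0\ne0$, because $\log\sigma_*\ne0$.

If all $\epsilon_e=0$, sum $\n_e\zeta$ around each of the eight trapezoids. The component parallel to the bases shows that all spokes have the same $\alpha_e$, which we may take to be $0$. The other component shows that $\alpha_e$ on an outer side is half its value on the parallel inner side. Hence $\cQ_0=\frac12\sum_{\rm inner}L_e\alpha_e^2$, which is definite.
\end{proof}

\begin{proposition}\label{approx}
For every state $\nu\in\cD_+$ there is a sequence of networks with flows such that $\nu_\cN\to\nu$, uniformly on tame families of test functions. Their number of edges tends to infinity.
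\end{proposition}

\begin{proof}
Call a closed axis-parallel cube \emph{framed} if its $1$-skeleton lies in the network and every edge meeting the cube is axis-parallel.

\emph{Step 1. Any axis-parallel segment joining opposite faces of a framed cube can be added, together with a bounded number of such segments in the boundary of the cube.} We use induction on the number of its constant coordinates which are not extremal. If there is none, the segment is already present. Otherwise its endpoints lie on two boundary segments for which this number is smaller. Once these are present, we add the missing parts of the segment as chords. All new angles are $\pi/2$ or $\pi$.

\emph{Step 2. There is a network with a framed cube of any given side $R$.} In $\R^2$, take a large wheel, two vertical chords between the horizontal inner sides, and two horizontal chords between these.

To pass from $\R^{m-1}$ to $\R^m$, let $t=5nR$ and start from a framed cube of side $10t$. Choose $c$ near its center so that no edge lies on a line $c+\R\ee_i$. By Step 1, add segments through $c\pm a_i\ee_i$ and $c\pm\frac12a_i\ee_i$, in a direction other than $\ee_i$. Then add the apex $c+t\ee_m$. Next add \emph{posts}, that is, chords parallel to $\ee_m$, from the points $c\pm\frac12a_i\ee_i$ to the midpoints of the legs. Every new angle has cosine at most $1/\sqrt5<1/2$.

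The legs do not enter the prism $\operatorname{conv}\{c\pm\frac12a_i\ee_i\}\times(0,t/2)$. Given two posts, we can join them by horizontal segments at a height in $(0,t/8)$ and at a height in $(3t/8,t/2)$, cut into chords where they cross other posts. We can then erect a new post anywhere between these two segments. Each time we choose heights closer to $t/4$ than all earlier ones, so that only the angles $\pi/2$ and $\pi$ arise. Iterating, we obtain posts over the corners of a cube of side $R$ centered at $c$. Joining them by horizontal segments at the heights $t/4\pm R/2$ gives a framed cube in $\R^m$.

\emph{Step 3.} By translation, fix a network with a framed cube containing the support of $\nu=(\rho,\jj)$ in its interior. For large $k$, add the lines of the grid $k^{-1}\mathbb Z^n$ inside the cube. On each grid segment let $\iota$ be the flux of $\jj$ through the dual face, and let $\iota=0$ elsewhere. This is a flow, because $\dv\jj=0$. The corresponding measures have bounded mass and converge to $\jj$.

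The total length so far is $O(k^{n-1})$. For each grid point $x$, now add $\lfloor k\rho(x)\rfloor$ new segments parallel to $\ee_1$ across the square $x+[0,\frac1k]\ee_1+[0,\frac1k]\ee_2$. They carry no flow, and their total length is $k^n(1+o(1))$. So the normalized length measure converges to $\rho$. All supports lie in a fixed compact set, hence the convergence is uniform on tame families.
\end{proof}

\section{The finite dimensional reduction}

In this section we fix a network with a flow. We use the fields $(V_g,A_g)$ in place of $(V,A)$, with $g$ in a fixed compact subset of $\mathbb E$. There is a new parameter $d$, the approximate distance between neighboring bumps. \emph{First $d$ is taken large, and then $\delta$ small depending on $d$.} The symbol $o(1)$ refers to this iterated limit. All estimates are uniform in $g$, in $\e\in(0,\delta]$, and in the parameters $m_e,\zeta,\vartheta$ introduced below. The constants $C$ do not depend on $d$ or $\delta$.

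\subsection{The approximate solutions}

Let $U$ be the positive radial $H^1$ solution of $-\Delta U+U=U^p$. By \cite{Kw,We}, the kernel of $-\Delta+1-f'(U)$ in $H^1(\Rn,\mathbb C)$ is spanned over $\R$ by $iU,\partial_1U,\dots,\partial_nU$. Let $G$ be the decaying fundamental solution of $-\Delta+1$, and let $q=\min\{1,p-1\}$. The standard asymptotics of the radial equation give $U+|\n U|\le Ce^{-|y|}$ and, for some $c_0>0$,
\begin{equation}\label{UG}
|U-c_0G|+|\n(U-c_0G)|\le Ce^{-(1+q/2)|y|}\qquad(|y|\ge1).
\end{equation}
Put $\Gamma(r)=c_0^2G(r)$, $\Upsilon=-\Gamma'$, and $\mathbf f(s)=\Upsilon(|s|)s/|s|$ for $s\in\Rn$. From the expansion of Bessel functions, $\Upsilon(r)\sim Cr^{(1-n)/2}e^{-r}$ and
\[
\kappa(r):=-\frac{r\Upsilon'}{\Upsilon}=r+\frac{n-1}2+O(r^{-1}),\qquad
\hat\kappa(r):=\frac{r\Gamma}{\Upsilon}=r-\frac{n-1}2+O(r^{-1}).
\]
For an edge $e$ of level $l$, define $\tau_l$, $\beta_l$ and $r_e$ by
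\[
\tau_l=\Upsilon(d+l\sqrt d),\qquad\beta_l=\exp(-ld^{1/4}),\qquad\Upsilon(r_e)=\tau_l|\sigma_e| .
\]
Then $\tau_l=e^{-d+O(\sqrt d)}$, $\tau_{l+1}\le Ce^{-\sqrt d}\tau_l$, and $r_e=d+l\sqrt d-\log|\sigma_e|+O(1/d)$. Choose any even integers $m_e$ with
\begin{equation}\label{me}
|\e m_er_e/L_e-1|\le e^{-d}.
\end{equation}

We place points $\xi_j^0$, called \emph{bumps}, level by level. A vertex $x$ receives the bump $x/\e$. For an edge $e$, divide the segment between the bumps of its endpoints into $m_e$ equal parts, called \emph{bonds}. The interior division points are new bumps, of the level of $e$. To each junction $x$ in the interior of $e$, assign a division point of even index nearest to $x/\e$. By induction, the bump of each junction $x$ is within $Cd$ of $x/\e$. Each piece corresponds to an even number of bonds, and for a bond $jk$ oriented like $t_e$ we have
\[
\xi_k^0-\xi_j^0=r_et_e+O(de^{-d}).
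\]

Let $M=\|U\|_{L^2}^2$. For a bond $jk$ in a piece with flow $\iota$, set
\[
I^0_{jk}=\delta M|\cN|\,\iota/d .
\]
If the piece has $m$ bonds, let $\phi^0_{jk}$ be an element of $\frac{2\pi}m\mathbb Z$ nearest to $\sgn(\sigma_e)I^0_{jk}/\Gamma(r_e)$, the same along the piece, with $\phi^0_{kj}=-\phi^0_{jk}$. The rounding error is at most $\pi/m\le Cd\delta$. There are then numbers $\eta_j^0\in S^1$, equal to $1$ at the junctions, with $\eta^0_k=\sgn(\sigma_e)e^{i\phi^0_{jk}}\eta^0_j$ on every bond.

Let $\mathcal B$ be the set of functions $(\zeta,\vartheta)$ on the bumps which satisfy \eqref{adm} and
\begin{equation}\label{box}
|\zeta_k-\zeta_j|\le e^{-\sqrt d/2},\qquad|\vartheta_k-\vartheta_j|\le\delta\beta_l/\tau_l\qquad\text{on bonds of level }l.
\end{equation}
It is a compact convex neighborhood of $0$ in the space of admissible functions. For $(\zeta,\vartheta)\in\mathcal B$ put
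\[
\xi_j=\xi_j^0+\zeta_j,\quad\eta_j=\eta_j^0e^{i\vartheta_j},\quad\phi_{jk}=\phi_{jk}^0+\vartheta_k-\vartheta_j,\quad U_j=U(\cdot-\xi_j),\quad z=\sum_j\eta_jU_j .
\]
There are at most $C/(d\e)$ bumps, so $\e|\zeta_j|=o(1)$. Let $n_{jk}$ be the distance in the graph of bonds.

\begin{lemma}\label{geom}
Bonds satisfy $d\le|\xi_j-\xi_k|\le d(1+o(1))$. There is $c_1>0$, depending only on $\cN$, such that $|\xi_j-\xi_k|\ge(1+c_1n_{jk})d$ whenever $n_{jk}\ge2$.
\end{lemma}

\begin{proof}
The first statement is clear. If $j,k$ lie on disjoint pieces, then $|\xi_j-\xi_k|\ge1/(C\e)$ and $n_{jk}\le C/(d\e)$. Otherwise $\xi_j-\xi_k=d\,(st-s't'+o(1)(s+s'))$, where $s,s'\ge0$ are integers with $s+s'\ge n_{jk}$, and $t,t'$ are unit vectors. By the angle condition, we may assume $t\cdot t'\le c$ for a fixed $c<\frac12$. Now
\[
|st-s't'|^2\ge(s-s')^2+2(1-c)ss' .
\]
For $s+s'\ge2$ the right-hand side is at least $\min\{4,2(1-c)\}>1$, and also at least $(s+s')^2/4$. The claim follows by combining these two bounds.
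\end{proof}

Fix a small $\gamma>0$, depending only on $q$ and $c_1$, and let $\Lambda=e^{(1+\gamma)d}$. On every bond $|\phi_{jk}|\le C\delta/\tau_l\le\Lambda\delta$. Therefore
\begin{equation}\label{phase}
|\im(\bar\eta_k\eta_j)|\le\Lambda\delta\,n_{jk}\le C\Lambda\delta\,e^{\gamma|\xi_j-\xi_k|}\qquad\text{for all }j,k.
\end{equation}
Let $R(y)=\min_j|y-\xi_j|$, and let $\Omega_j=\{y:|y-\xi_j|=R(y)\}$ be the Voronoi cells. We use the weights
\[
\omega_*=e^{-(1-2\gamma)R},\qquad\omega_k=\omega_*e^{\gamma|y-\xi_k|},
\]
whose logarithms are $(1-\gamma)$-Lipschitz, and the norms $\|w\|_\omega=\sup|w|/\omega$. Since the bumps are separated, for any set $S$ of bumps
\begin{equation}\label{sum}
\sum_{i\in S}e^{-(1-\gamma)|y-\xi_i|}\le C\exp\big(-(1-2\gamma)\min_{i\in S}|y-\xi_i|\big).
\end{equation}
In $\Omega_j$ we have $|y-\xi_i|\ge R+(d-2R)_+$ for $i\ne j$, and hence
\begin{equation}\label{tail}
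e^{-qR/2}\sum_{i\ne j}e^{-(1-\gamma)|y-\xi_i|}\le Ce^{-qd/4}\omega_*\qquad\text{in }\Omega_j .
\end{equation}
Finally, the points $\e\xi_j$ stay bounded, so
\begin{equation}\label{coef}
|a|+|\n a|+\e^{-1}|\n W|\le C\delta(1+R)^C,\qquad|W|\le C\delta^2 .
\end{equation}

\subsection{The auxiliary equation}

Fix a smooth radial cut-off $\chi_0\ge0$, not identically zero and supported in the unit ball. Put $Z_0=i\chi_0U$ and $Z_\alpha=\chi_0\partial_\alpha U$ for $1\le\alpha\le n$. Define $Z_{j\alpha}=\eta_jZ_\alpha(\cdot-\xi_j)$ and
\[
\Pi w=\sum_{j,\alpha}\langle w,Z_{j\alpha}\rangle Z_{j\alpha},\qquad
\mathcal K=\sum_jf'(\eta_jU_j)-\Pi,\qquad\mathcal L=-D^2+1+W-\mathcal K .
\]

\begin{lemma}\label{lin}
Let $\omega$ be $\omega_*$ or one of the $\omega_k$. Then $\mathcal L$ has an inverse on the space $\{\|w\|_\omega<\infty\}$, of norm at most $C$. The same holds for the operator $\mathcal L^0$ obtained by setting $a=0$, $W=0$ and all $\eta_j=1$.
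\end{lemma}

\begin{proof}
Let $\mathcal R=(-D^2+1+W)^{-1}$. The diamagnetic inequality \cite{AHS} gives
\[
|\mathcal R\varphi|\le\big(-\Delta+(1-\gamma/2)^2\big)^{-1}|\varphi|,
\]
so $\mathcal R$ is uniformly bounded for $\|\cdot\|_\omega$. The operator $\mathcal{RK}$ is compact, by local regularity and because the coefficients of $\mathcal K$ vanish at infinity. It therefore suffices to prove $\|w\|_\omega\le C\|w-\mathcal{RK}w\|_\omega$.

Suppose that, along a sequence with $d\to\infty$ and $\delta\to0$, we have $\|w\|_\omega=1$ and $\|w-\mathcal{RK}w\|_\omega\to0$. The coefficients of $\mathcal K$ are uniformly small where $R$ is large. So $|w|/\omega$ stays bounded below at some point within bounded distance of a bump $\xi_j$. By \eqref{coef} and interior estimates, a subsequence of $\bar\eta_jw(\xi_j+\cdot)/\omega(\xi_j)$ converges locally uniformly to a function $w_\infty\ne0$ with
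\[
|w_\infty|\le e^{(1-\gamma)|y|},\qquad(-\Delta+1-f'(U))w_\infty+\sum_\alpha\langle w_\infty,Z_\alpha\rangle Z_\alpha=0 .
\]
Convolving with $G$ and iterating, we see that $w_\infty$ decays exponentially. Testing with $iU$ and $\partial_\alpha U$ gives $\langle w_\infty,Z_\alpha\rangle=0$ for all $\alpha$. Thus $w_\infty$ is a combination of $iU$ and the $\partial_\alpha U$, and it is orthogonal to every $Z_\alpha$. Hence $w_\infty=0$, a contradiction.
\end{proof}

\begin{lemma}\label{aux}
There is a unique $w$ with $\|w\|_{\omega_*}\le Ce^{-qd/4}$ such that $v=z+w$ solves
\begin{equation}\label{auxeq}
\cE(v)=-\Pi w .
\end{equation}
It satisfies $|\n w|\le Ce^{-qd/4}(1+R)^C\omega_*$, and it depends continuously on $(\zeta,\vartheta,g)$ in $C^1_{\rm loc}$. Moreover, for every $k$,
\begin{equation}\label{imag}
|\im(\bar\eta_kw)|+|\n\im(\bar\eta_kw)|\le C\Lambda\delta\,e^{-q^2d/4}\,\omega_k .
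\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{auxeq} reads
\[
\mathcal Lw=-\cE(z)+\Big[f(z+w)-f(z)-\sum_jf'(\eta_jU_j)w\Big].
\]
In $\Omega_j$ we have $|f(z)-\sum\eta_iU_i^p|\le C(\sum U_i)^{p-1}\sum_{i\ne j}U_i$. So \eqref{sum}--\eqref{coef} give $\|\cE(z)\|_{\omega_*}\le Ce^{-qd/4}$. As $f'$ is uniformly continuous on bounded sets, the bracket has pointwise Lipschitz constant $o(1)$ on the ball in question. The contraction principle and Lemma~\ref{lin} give $w$. Interior estimates give the gradient bound and compactness in $C^1_{\rm loc}$. Continuity follows from uniqueness.

For \eqref{imag}, multiply by a constant so that $\eta_k=1$, and let $w_2=\im w$. Let $\Pi^0$ be $\Pi$ with all $\eta_j=1$. The $j$-th term of $\Pi$ is even in $\eta_j$, so it differs from that of $\Pi^0$ by $O(|\im\eta_j|)$. By \eqref{phase}, $|\Pi w-\Pi^0w|\le C\Lambda\delta e^{-qd/4}\omega_k$. By \eqref{coef}, the terms of \eqref{auxeq} containing $a$ or $W$ are $O(\delta\omega_k)$. The imaginary part of \eqref{auxeq} is therefore
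\begin{multline*}
-i\mathcal L^0(iw_2)=\Big(|v|^{p-1}-\sum_jU_j^{p-1}\Big)w_2\\
+\sum_j\big(|v|^{p-1}-U_j^{p-1}\big)U_j\im\eta_j+O(\Lambda\delta e^{-qd/4}\omega_k).
\end{multline*}
The coefficient of $w_2$ on the right is $o(1)$. Consider the second sum in a cell $\Omega_{j'}$. For $j=j'$ the factor in parentheses is $O(e^{-q^2d/4})$, because $|v-\eta_{j'}U_{j'}|\le Ce^{-qd/4}$ there. For $j\neq j'$ it is $O(e^{-qR/2})$. By \eqref{phase} and \eqref{tail}, the sum is $O(\Lambda\delta e^{-q^2d/4}\omega_k)$. Lemma~\ref{lin} now bounds $w_2$, and interior estimates bound $\n w_2$.
\end{proof}

\subsection{The reduced forces and currents}

For the function $v$ of Lemma~\ref{aux} define
\[
F_j=\int_{\Omega_j}\re\big(\cE(v)\overline{Dv}\big),\qquad I_j=-\int_{\Omega_j}\im\big(\bar v\,\cE(v)\big).
\]
In $\Omega_j$, $\cE(v)$ is a combination of the $Z_{j\alpha}$, and $v=\eta_jU_j+o(1)$ in $C^1$ on their support. The linear map from the coefficients to $(I_j,F_j)$ is thus close to a fixed invertible diagonal matrix. Hence
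\begin{equation}\label{mult}
|\cE(v)|\le C(|F_j|+|I_j|)\,\mathbf 1_{\{|y-\xi_j|\le1\}}\qquad\text{in }\Omega_j .
\end{equation}

The number of bumps tends to infinity while $d$ stays fixed, so the errors in $F_j$ and $I_j$ must not be allowed to add up along a chain. We avoid this by writing them as sums of fluxes. Let $\mathbf n$ be the normal to $\Sigma_{jk}=\Omega_j\cap\Omega_k$ pointing into $\Omega_k$, and put
\[
F_{jk}=-\int_{\Sigma_{jk}}T\mathbf n,\qquad I_{jk}=\int_{\Sigma_{jk}}J\cdot\mathbf n .
\]
These quantities are antisymmetric in $j,k$. By \eqref{cons} and \eqref{coef},
\begin{equation}\label{cell}
F_j=\sum_{k\neq j}F_{jk}+O(\delta\e),\qquad I_j=\sum_{k\neq j}I_{jk}.
\end{equation}
For a bond $jk$ of the edge $e$, set
\[
F_{jk}^*=\sgn(\sigma_e)\,\mathbf f(\xi_k-\xi_j),\qquad I^*_{jk}=\sgn(\sigma_e)\,\Gamma(|\xi_k-\xi_j|)\sin\phi_{jk}.
\]
For all other pairs set $F^*_{jk}=0$ and $I^*_{jk}=0$.

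\begin{lemma}\label{flux}
There is $c_2>0$ such that, for all $j\ne k$,
\[
|F_{jk}-F_{jk}^*|\le e^{-d}e^{-c_2dn_{jk}},\qquad|I_{jk}-I^*_{jk}|\le\delta\,e^{-c_2dn_{jk}} .
\]
\end{lemma}

\begin{proof}
We may assume $\eta_j=1$. We have $J=\re v\,\n\im v-\im v\,\n\re v-a|v|^2$. So Lemma~\ref{aux}, \eqref{phase} and \eqref{sum} give, in $\Omega_j$,
\begin{equation}\label{TJ}
|T|\le Ce^{-2(1-3\gamma)R},\qquad|J|\le C\Lambda\delta\,e^{-2(1-3\gamma)R}.
\end{equation}
On $\Sigma_{jk}$ we have $2R\ge|\xi_j-\xi_k|$. Thus $|F_{jk}|$ and $|I_{jk}|/(\Lambda\delta)$ are at most $Ce^{-(1-4\gamma)|\xi_j-\xi_k|}$. If $n_{jk}\ge2$, the claim follows from Lemma~\ref{geom}, since $\gamma$ is small.

Now let $jk$ be a bond, and let $\Sigma$ be the disc of radius $d/4$ about its midpoint in the bisecting hyperplane. By the parallelogram law, every other bump is at distance at least $0.86d$ from the midpoint, hence at least $0.61d$ from $\Sigma$. Points of $\Sigma$ are within $0.56d$ of $\xi_j$, so $\Sigma\subset\Sigma_{jk}$. On the rest of the hyperplane $|y-\xi_j|\ge0.55d$, and by \eqref{TJ} the contribution of $\Sigma_{jk}\setminus\Sigma$ is within the stated error.

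On $\Sigma$ write
\[
v=v_0+\tilde v,\qquad v_0=c_0\big(G_j+\sgn(\sigma_e)e^{i\phi_{jk}}G_k\big),\qquad G_j=G(\cdot-\xi_j).
\]
By \eqref{UG}, \eqref{phase}, \eqref{sum} and Lemma~\ref{aux}, for small $\gamma$,
\[
|\tilde v|+|\n\tilde v|+(\Lambda\delta)^{-1}\big(|\im\tilde v|+|\n\im\tilde v|\big)\le e^{-d/2-q^2d/20}.
\]
The same expression for $v_0$ is at most $Ce^{-d/2}$. So, within the stated error, we may replace $v$ by $v_0$, drop $a$, $W$ and the term $|v|^{p+1}$, and then integrate over the whole hyperplane.

For the current we obtain
\[
\sgn(\sigma_e)c_0^2\sin\phi_{jk}\int(G_j\n G_k-G_k\n G_j)\cdot\mathbf n,
\]
which equals $I^*_{jk}$ by Green's formula. In the stress, the terms quadratic in $G_j$ or in $G_k$ have zero flux, since each is divergence-free on one side of the hyperplane. The mixed term is $\sgn(\sigma_e)c_0^2\cos\phi_{jk}$ times
\[
\n G_j\otimes\n G_k+\n G_k\otimes\n G_j-(\n G_j\cdot\n G_k+G_jG_k)\mathrm{Id}.
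\]
On the side of $\xi_j$, the divergence of this tensor is $-\n G_k(\xi_j)$ times the Dirac mass at $\xi_j$. We have $c_0^2\n G_k(\xi_j)=\mathbf f(\xi_k-\xi_j)$, and $\cos\phi_{jk}\to1$ as $\delta\to0$. This gives $F^*_{jk}$.
\end{proof}

We now linearize the bond laws. Put
\[
H_e=\frac{\sigma_e}{r_e}\big(P_e^\perp-\kappa(r_e)P_e\big),\qquad\hat H_e=\frac{\sigma_e}{r_e}\hat\kappa(r_e).
\]
For a bond $jk$ of level $l$, oriented like $t_e$, Taylor's formula and \eqref{box} give
\begin{equation}\label{taylor}
\begin{aligned}
F^*_{jk}&=\tau_l\big(\sigma_et_e+H_e(\zeta_k-\zeta_j)+O(e^{-\sqrt d})\big),\\
I^*_{jk}&=I^0_{jk}+\tau_l\hat H_e(\vartheta_k-\vartheta_j)+O(\delta e^{-\sqrt d/2}).
\end{aligned}
\end{equation}
In the second line, the rounding of $\phi^0_{jk}$ contributes only $O(\tau_ld\delta)$. Define
\[
(\cM\zeta)_j=\sum_kH_e(\zeta_k-\zeta_j),\qquad(\hat\cM\vartheta)_j=\sum_k\hat H_e(\vartheta_k-\vartheta_j),
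\]
where the sums run only over the bonds $jk$ having the same level as the bump $j$. All other bonds at $j$ have a later level.

A \emph{run} is a single vertex bump, or a set of consecutive interior bumps of one edge. For a function $\mathsf q$ on the bumps, let $\|\mathsf q\|_l$ be the maximum of $|\sum_{j\in S}\mathsf q_j|$ over the runs $S$ of level $l$. Write $F/\tau$ and $I/\tau$ for $F_j$ and $I_j$ divided by $\tau_l$, where $l$ is the level of $j$.

\begin{lemma}\label{expan}
We have $\|\cM\zeta-F/\tau\|_l\le Ce^{-\sqrt d}$ and $\|\hat\cM\vartheta-I/\tau\|_l\le C\delta\beta_{l+1}/\tau_l$.
\end{lemma}

\begin{proof}
Sum \eqref{cell} over a run $S$ of level $l$. By antisymmetry, only pairs with $j\in S$ and $k\notin S$ remain. At most $C$ bonds leave $S$, so there are at most $Cs^2$ such pairs with $n_{jk}=s$. By Lemma~\ref{flux}, we may replace $F_{jk},I_{jk}$ by $F^*_{jk},I^*_{jk}$, with total errors $Ce^{-d-c_2d}$ and $C\delta e^{-c_2d}$. The terms $O(\delta\e)$ in the forces add up to $O(\delta)$, which is negligible.

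Now insert \eqref{taylor}. The terms $\sigma_et_e$ of level $l$ cancel, trivially for an interior run and by \eqref{equil} for a vertex. The terms $I^0_{jk}$ of all levels cancel, because $\iota$ is a flow. What remains from the bonds of later levels is $O(\tau_{l+1})$ in the force and $O(\delta\beta_{l+1})$ in the current.
\end{proof}

\begin{lemma}\label{disc}
For every $\Rn$-valued $\mathsf q$ there is a unique admissible $\zeta=:\cM^{-1}\mathsf q$ such that $\cM\zeta-\mathsf q$ vanishes at the unmarked bumps and is orthogonal to $\R^m$ at $x_m$. On bonds of level $l$,
\[
|\zeta_k-\zeta_j|\le d^C\max_{l'\le l}\|\mathsf q\|_{l'} .
\]
Likewise, for real $\mathsf q$ there is a unique admissible $\vartheta=:\hat\cM^{-1}\mathsf q$ with $\hat\cM\vartheta=\mathsf q$ except at $x_0$, and it satisfies the same bound.
\end{lemma}

\begin{proof}
We solve level by level. Let $\mathsf m$ be the largest increment of $\zeta$ on the bonds of the earlier levels. Since $\zeta(x_0)=0$, we have $\e|\zeta|\le C\mathsf m$ on those levels.

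Number the bumps of an edge $e$ of level $l$ from $0$ to $m_e$. Given the end values, the interior equations have a unique solution. Summing them, we find
\[
H_e(\zeta_{i+1}-\zeta_i)=m_e^{-1}H_e(\zeta_{m_e}-\zeta_0)+O(\|\mathsf q\|_l),
\]
where the last term depends on $\mathsf q$ only. Insert this in the equations at the vertices of level $l$, if there are any. By \eqref{me}, their matrix is $-\e(\cQ+O(de^{-d}))$, with $\kappa_e=\kappa(r_e)$. By Lemma~\ref{rigid} they have a unique admissible solution, and $\e|\zeta|\le C(\|\mathsf q\|_l+d\,\mathsf m)$ at the vertices. Since $|H_e^{-1}|\le Cd$ and $m_e^{-1}\le Cd\e$, the increments at level $l$ are at most $Cd^2(\|\mathsf q\|_l+\mathsf m)$. The number of levels is fixed, so the bound follows.

The proof for $\hat\cM$ is the same, using $\hat\cQ$ with $\kappa_e=\hat\kappa(r_e)$.
\end{proof}

\section{Proof of the main results}

In the setting of the last section, define the continuous map
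\[
\mathcal S(\zeta,\vartheta,g)=\big(\cM^{-1}(\cM\zeta-F/\tau),\ \hat\cM^{-1}(\hat\cM\vartheta-I/\tau)\big).
\]
The numbers $\beta_{l+1}/\tau_l$ increase with $l$, and $d^C\beta_{l+1}=o(\beta_l)$. So Lemmas~\ref{expan} and \ref{disc} show that
\begin{equation}\label{half}
\mathcal S(\cdot,\cdot,g)\ \text{ maps }\mathcal B\text{ into }\tfrac12\mathcal B .
\end{equation}
At a fixed point we have
\begin{equation}\label{fix}
I_j=0\ \text{ for all }j,\qquad F_j=0\ \text{ for unmarked }j,\qquad F_{x_m}\perp\R^m .
\end{equation}
Here the equation $I_{x_0}=0$ follows from the others, because $\sum_jI_j=0$.

\begin{lemma}\label{state}
If \eqref{fix} holds, then $\nu_v=\nu_\cN+o(1)$, uniformly on tame families of test functions.
\end{lemma}

\begin{proof}
We use \eqref{nuv}. By Lemma~\ref{aux}, $\int_{\Omega_j}\varphi(\e y)|v|^2=M\varphi(\e\xi_j)+o(1)$. An edge $e$ carries $L_e(1+o(1))/(d\e)$ bumps, and the points $\e\xi_j$ are within $o(1)$ of equally spaced points of $e$. This proves the statement for the density, and gives
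\[
\|v\|_{L^2}^2=\frac{M|\cN|}{d\e}(1+o(1)).
\]

Let $Z$ be a test field. By \eqref{TJ}, $|J|\le C\Lambda\delta e^{-R}$. Hence the following three operations cause errors which, divided by $\delta/\e$, tend to zero as $\delta\to0$ with $d$ fixed. First, replace $Z(\e y)$ by $Z(\e\xi_j)$ in $\Omega_j$. Second, use
\[
\int_{\Omega_j}J=\sum_{k\neq j}\int_{\Sigma_{jk}}(y-\xi_j)\,J\cdot\mathbf n ;
\]
by \eqref{mult} and \eqref{fix}, this is exact in all but $n+1$ cells. Third, combine the two integrals over each face, replacing $Z(\e\xi_k)$ by $Z(\e\xi_j)$. In this way $\int Z(\e y)\cdot J$ becomes
\[
\sum_{\{j,k\}}Z(\e\xi_j)\cdot(\xi_k-\xi_j)\,I_{jk}.
\]
By Lemma~\ref{flux}, \eqref{taylor} and \eqref{box}, we may keep only the bonds and replace $I_{jk}$ by $I^0_{jk}$, with total error $O(\beta_1\delta/\e)$. What is left is $\delta M|\cN|/(d\e)$ times a Riemann sum for $\int_\cN\iota\,Z\cdot t_e$. Divide by $\delta\|v\|_{L^2}^2$ and use $d\beta_1\to0$.
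\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(ii)]
We may assume that $\mathcal U$ is open and defined by finitely many test functions. Take $\nu\in\mathcal U$ from Proposition~\ref{nondeg}. Choose a closed ball $\mathcal Y$ about $0$ in $\fm$, so small that the following hold. The only zero of $\Phi_\nu$ in $\mathcal Y$ is $0$, and for all $g\in\exp\mathcal Y$ we have $g_*\nu\in\mathcal U$ and $\fe=\fm\oplus\fh_g$. If $\fm=\{0\}$, the variable $Y$ is simply omitted below.

The test functions involved in $g_*\nu\in\mathcal U$ and in $\cF^g_\nu$, for $g\in\exp\mathcal Y$, form a tame family. By Proposition~\ref{approx} and Lemma~\ref{state}, we can fix a network with more than $N$ edges, then $d$, and then $\delta_0$, with the following property. Whenever $\e\le\delta\le\delta_0$ and $(\zeta,\vartheta)$ is a fixed point of $\mathcal S(\cdot,\cdot,g)$ with $g=\exp Y$, $Y\in\mathcal Y$, we have
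\begin{equation}\label{close}
g_*\nu_v\in\mathcal U,\qquad|\Phi_{\nu_v}(Y)-\Phi_\nu(Y)|<\min_{\partial\mathcal Y}|\Phi_\nu| .
\end{equation}

\emph{Step 1: the degree.} On $\mathcal B\times\mathcal Y$ consider the continuous map
\[
(\zeta,\vartheta,Y)\longmapsto\big((\zeta,\vartheta)-\mathcal S(\zeta,\vartheta,\exp Y),\ \Phi_{\nu_v}(Y)\big).
\]
Deform its second component linearly to $\Phi_\nu(Y)$, and then deform $\mathcal S$ linearly to zero. By \eqref{half} and \eqref{close}, no zero appears on the boundary. The final map has degree $\pm1$, because $\Phi_\nu'(0)$ is invertible. So the original map has a zero. There \eqref{fix} holds, and $\cF^g_{\nu_v}$ vanishes on $\fm$.

\emph{Step 2: the remaining forces vanish.} Let $\mathsf F=\max_m|F_{x_m}|$. By \eqref{mult}, $|\cE(v)|\le C\mathsf F$, and $\cE(v)$ is supported in the unit balls about the marked bumps. So the left-hand side of \eqref{glob} equals
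\[
\sum_mX(x_m)\cdot F_{x_m}+o(1)|X|\mathsf F .
\]
For $X\in\fm$, the right-hand side of \eqref{glob} is zero. For $X\in\fh_g$, take $\chi$ as in \eqref{chi} for $B_g$, with $\chi(0)=0$. By \eqref{cons},
\[
\int X(\e y)\cdot\Theta=\delta\int\n\big(\chi(\e y)\big)\cdot J=\delta\int\chi(\e y)\im\big(\bar v\,\cE(v)\big)=O(\delta|X|\mathsf F).
\]
Thus $\sum_mX(x_m)\cdot F_{x_m}=o(1)|X|\mathsf F$ for all $X\in\fe$.

The map $X\mapsto(X(x_m)\bmod\R^m)_{m=0}^n$ is injective. Indeed, $x_0,\dots,x_m$ span the affine space $x_0+\R^m$. So an element of the kernel vanishes at $x_0$, and its linear part is both triangular and antisymmetric. Source and target have dimension $n(n+1)/2$, so the map is bijective. Since $F_{x_m}\perp\R^m$, we conclude that $\mathsf F\le o(1)\mathsf F$. Having chosen $d$ large and $\delta_0$ small, we get $\mathsf F=0$, and hence $\cE(v)=0$.

Therefore $u(x)=\lambda^{1/(p-1)}v(g^{-1}(x)/\e)$ solves \eqref{NLS}, and its state is $g_*\nu_v\in\mathcal U$. The range $\e\le\delta\le\delta_0$ is exactly $h\le1$, $\lambda\ge\delta_0^{-2}$.

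\emph{Step 3: multiplicity.} We have obtained a solution for every choice of the even integers in \eqref{me}. With $d$ fixed, there are at least $c\,\e^{-N-1}$ choices, for some $c>0$. The set $\{|v|>U(0)/2\}$ determines the bumps up to a bounded error. By Lemma~\ref{geom}, solutions with congruent moduli therefore have isomorphic graphs of bonds. The junctions are the nodes of degree at least three, so the graph determines the numbers of bonds in the pieces, up to order. This leaves a bounded number of possibilities for $(m_e)$. After decreasing $\delta_0$, we have at least $\e^{-N}=(\sqrt\lambda/h)^N$ solutions with pairwise non-congruent moduli.
\end{proof}

Eliminating the current gives a description of the densities alone.

\begin{corollary}\label{cor}
Assume (V1), (A1) and (H). For a probability measure $\mu$ with finite moments of all orders, the following are equivalent:
\begin{itemize}
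\item[(a)] $\mu$ lies in the closure of the set of densities of all solutions of \eqref{NLS};
\item[(b)] each neighborhood of $\mu$ contains the density of a solution for all large $\lambda$ and all $h\in(0,1]$;
\item[(c)] $\int X\cdot\n V\,d\mu=0$ for every $X\in\fe_B$.
\end{itemize}
\end{corollary}

\begin{proof}
Clearly (b) implies (a). By Theorem~\ref{th:main}(i) and \eqref{chi}, (a) implies (c). Assume (c). As $\jj$ ranges over the divergence-free fields in $C_c^\infty$, the functionals $X\mapsto\int X\cdot B\jj$ form a subspace of $\fe^*$ whose annihilator is $\fe_B$. So one of them equals $X\mapsto\frac12\int X\cdot\n V\,d\mu$. Then $(\mu,\jj)$ is balanced, and Theorem~\ref{th:main}(ii) gives (b).
\end{proof}

For instance, a nonzero constant field in $\R^3$ is preserved by translations and by rotations about its own direction. It leaves four of the six constraints on $\mu$ in force, and removes the two on the torque perpendicular to the field.

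\begin{proof}[Proof of Theorem \ref{th:univ}]
If $\fe_B=\{0\}$, then (H) and (c) are empty conditions. So (b) holds for every compactly supported probability measure. These measures are dense for the convergence against bounded continuous functions, which is metrizable. A diagonal argument completes the proof.
\end{proof}

\begin{remark}\label{rem}
Condition (b) cannot hold with a bound on $\lambda$ independent of the neighborhood if $\mu$ is the Dirac mass at a point $\bar x$ with $\n V(\bar x)\ne0$. This is so for every magnetic field. To see it, let $\mathcal T=\|(h\n-iA)u\|_{L^2}^2/\|u\|_{L^2}^2$ and $\theta=\frac{n(p-1)}{2(p+1)}<1$. Testing the second identity in \eqref{cons} with $y$, and \eqref{NLS} with $u$, gives
\[
(1-\theta)\mathcal T=\theta\int(\lambda+V)\rho_u-\int x\cdot\Big(B\,\jj_u-\frac12\rho_u\n V\Big).
\]
Also $\int|\varphi||\jj_u|\le(\mathcal T\int\varphi^2\rho_u)^{1/2}$ for every test function $\varphi$. Suppose that $\lambda$ stays bounded and $\rho_u\to\mu$ in the topology of states. Then $\mathcal T$ stays bounded, and every limit of $\jj_u$ is a divergence-free measure supported at $\bar x$, hence zero. Passing to the limit in \eqref{bal} gives $\n V(\bar x)=0$.
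\end{remark}

\end{document}
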